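\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem~\ref{thm:sharp}}
\newtheorem*{thmB}{Theorem~\ref{thm:volume}}
\newtheorem*{thmC}{Theorem~\ref{thm:near}}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbf R}
\newcommand{\B}{\mathbf B}
\newcommand{\curl}{\nabla\times}

\begin{document}
\title[Helicity on subdomains of $S^3$]{A sharp helicity inequality and the Biot-Savart operator on subdomains of the three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the helicity of a divergence-free field $V$ on the three-sphere is at most $\frac1{4\pi^2}\iint |V(x)||V(y)|\,|x-y|^{-2}$ in absolute value, and we find all smooth fields for which equality holds. This inequality strengthens the sharp curl-Sobolev inequality of Wang and Zhang in dimension three. We also prove a companion inequality for arbitrary vector fields.

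From these we derive bounds for helicity and for the Biot-Savart operator on a subdomain in terms of its volume. At every volume the bounds are within a factor $6/5$ of the best possible, and they are exact to first order as the subdomain fills the sphere. In Euclidean space they replace the classical bound $R$, the radius of a ball of equal volume, by $R/3$ for all fields and by $R/4$ for the helicity of steady currents.
\end{abstract}

\maketitle

\section{Introduction}

A current $V$ flowing in a region $\Omega$ generates a magnetic field $BS(V)$. The $L^2$ inner product
\[
H(V)=\langle V,BS(V)\rangle
\]
is the helicity of $V$. How large can $BS(V)$ and $H(V)$ be, if we know only the energy $\|V\|^2$ and the volume of $\Omega$? We study this question on the unit sphere $S^3\subset\R^4$.

Throughout, $R$ is the radius of a geodesic ball $B(R)$ with the same volume as $\Omega$, and
\[
t=t(R)=\frac{R-\sin R\cos R}{\pi}
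\]
is the fraction of $S^3$ that $\Omega$ occupies. A \emph{fluid knot} is a divergence-free field on $\Omega$ tangent to $\partial\Omega$.

\subsection{Bounds on the Biot-Savart operator}

In $\R^3$, Cantarella, DeTurck and Gluck \cite{CDG} proved that $\|BS(V)\|\le R\,\|V\|$. On $S^3$, Parsley \cite{P} proved for all vector fields on $\Omega$ that $\|BS(V)\|\le N(R)\|V\|$ and $|H(V)|\le N(R)\|V\|^2$, where
\[
N(R)=\tfrac1\pi\bigl(2(1-\cos R)+(\pi-R)\sin R\bigr);
\]
see also DeTurck and Gluck \cite{DG}. Here $N(R)\sim R$ as $R\to0$, and $N(\pi)=4/\pi$, while the norm of $BS$ on the whole sphere is $1/2$.

The problem of maximizing the helicity of fluid knots at fixed volume was posed in \cite{CDGT}. Necessary conditions on optimal Euclidean domains, for this problem and for the first curl eigenvalue, appear there and in \cite{EP,G}.

A second line of work begins with Freedman and He \cite{FH}. Taking absolute values in the Euclidean Biot-Savart integral gives
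\begin{equation}\label{eq:FH}
|H(V)|\le\frac1{4\pi}\iint\frac{|V(x)|\,|V(y)|}{|x-y|^2}\,dx\,dy ,
\end{equation}
and they bounded the right side by a multiple of $\|V\|_{3/2}^2$. Wang and Zhang \cite{WZ} recently found the best constant in the resulting inequality for divergence-free fields on $S^3$ or $\R^3$:
\begin{equation}\label{eq:WZ}
|H(V)|\le\tfrac12(2\pi^2)^{-1/3}\,\|V\|_{3/2}^2 .
\end{equation}
With H\"older's inequality, this gives $|H(V)|\le\frac12t^{1/3}\|V\|^2$ for fluid knots, the best earlier bound known to us. For small domains $\frac12t^{1/3}\approx0.298R$. Inequality \eqref{eq:WZ} does not cover general vector fields.

\subsection{Our main results}

Section~\ref{sec:background} collects background, including the operator $P=\sqrt{1-\Delta}$ on functions. In section~\ref{sec:helicity} we show that, for divergence-free fields, the constant in \eqref{eq:FH} can be divided by $\pi$ and by no larger number. On $S^3$, the distance $|x-y|$ is measured in $\R^4$.

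\begin{thmA}
Every divergence-free field on $S^3$ satisfies
\[
|H(V)|\le\frac1{4\pi^2}\iint\frac{|V(x)|\,|V(y)|}{|x-y|^2}\,dx\,dy .
\]
The nonzero smooth extremals are the conformal images of the fields $X/|X|^4$, where $X$ is a Killing field without zeros. Every vector field satisfies $|H(V)|\le\frac23\langle|V|,(P+\frac13)^{-1}|V|\rangle$.
\end{thmA}

The first inequality implies \eqref{eq:WZ}, by Lieb's inequality \eqref{eq:HLS} below. It also has more extremals: for \eqref{eq:WZ} there are only the conformal images of Hopf fields.

Our proof does not use \cite{WZ}. We extend fields to the four-ball and weight them by a harmonic function. This strategy is modeled on the conformal estimate of Hijazi, Montiel and Zhang \cite{HMZ} for the Dirac operator of a boundary; Raulot and Savo \cite{RS} give related boundary estimates for differential forms.

In section~\ref{sec:volume} we pass to subdomains. Let $M(R)$ and $M_K(R)$ be the largest eigenvalues of the scalar operators $\frac23(P+\frac13)^{-1}$ and $\frac12P^{-1}$, each compressed to $L^2(B(R))$.

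\begin{thmB}
Every vector field on $\Omega$ satisfies $\|BS(V)\|\le M(R)\|V\|$ and $|H(V)|\le M(R)\|V\|^2$. Every fluid knot satisfies $|H(V)|\le M_K(R)\|V\|^2$. Moreover,
\[
M(R)\le\min\Bigl\{\frac{2R}{6+R},\frac12\Bigr\},\qquad
M_K(R)\le\min\Bigl\{\frac R4,\frac{t^{1/3}}2\Bigr\},
\]
and the last inequality is strict for $R<\pi$.
\end{thmB}

Since $N$ is concave, $N(R)\ge4R/\pi^2>R/3$. So Parsley's bound is improved at every volume, and the bound from \eqref{eq:WZ} at every volume less than that of $S^3$.

Section~\ref{sec:examples} measures how much room is left. Let $\Lambda(R)$ and $\Lambda_K(R)$ be the smallest numbers that could replace $M(R)$ and $M_K(R)$ in the bounds above.

\begin{thmC}
For all $R\in(0,\pi]$, we have $\Lambda\le M\le\frac65\Lambda$ and $\Lambda_K\le M_K\le\frac65\Lambda_K$. As $t\to1$, each of these four functions equals $\frac t2+O((1-t)^{4/3})$.
\end{thmC}

We do not determine $\Lambda(R)$ or $\Lambda_K(R)$ exactly when $R<\pi$.

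\section{Background on the Biot-Savart operator}\label{sec:background}

\subsection{Curl and helicity}

The square-integrable fields on $S^3$ split orthogonally as $K_+\oplus K_-\oplus G$. Here $G$ consists of the gradients, and $K_+$ and $K_-$ are the closed spans of the curl eigenfields with positive and negative eigenvalues. The operator $BS$ inverts curl on $K_+\oplus K_-$ and vanishes on $G$ \cite{P}. Thus $H$ is positive definite on $K_+$ and negative definite on $K_-$. Let $\Pi$ be the orthogonal projection onto $K_+$. It commutes with curl and with the action of $SO(4)$.

We extend fields on a subdomain $\Omega$ by zero. The Biot-Savart operator of $\Omega$ is then the compression of $BS$ to $L^2(\Omega)$. It is self-adjoint, so its norm is $\sup|H(V)|/\|V\|^2$. We allow square-integrable fields throughout; a fluid knot is then a field whose extension is weakly divergence-free on $S^3$.

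Diffeomorphisms act on a divergence-free field through its flux form $\iota_V\mathrm{vol}=d\alpha$. They preserve $H(V)=\int\alpha\wedge d\alpha$ if they preserve orientation, and otherwise change its sign. A reflection of $S^3$ changes the sign of $H(V)$ for every field $V$.

\subsection{Scalar operators on $S^3$}

The operator $P$ multiplies spherical harmonics of degree $k$ by $k+1$. Hence $P\Phi=\partial_r\Phi+\Phi$ on $S^3$ when $\Phi$ is harmonic in the unit ball $\B\subset\R^4$. The kernel of $P^{-1}$ is $1/(2\pi^2|x-y|^2)$. For $a\ge0$, integrating the Poisson kernel shows that $(P+a)^{-1}$ has kernel
\[
\frac1{2\pi^2}\int_0^1\frac{r^a(1-r^2)}{(1-2r\,x\cdot y+r^2)^2}\,dr ,
\]
which is a positive decreasing function of the distance from $x$ to $y$.

We use two classical inequalities. By Baernstein and Taylor \cite{BT}, the quadratic form of such a kernel does not decrease when a function $g\ge0$ is replaced by its symmetric decreasing rearrangement. By Lieb \cite{L},
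\begin{equation}\label{eq:HLS}
\langle g,P^{-1}g\rangle\le(2\pi^2)^{-1/3}\|g\|_{3/2}^2 ,
\end{equation}
and the nonzero extremals vanish nowhere.

\section{Helicity on $S^3$}\label{sec:helicity}

\begin{thm}\label{thm:sharp}
Every divergence-free field on $S^3$ satisfies
\begin{equation}\label{eq:sharp}
|H(V)|\le\tfrac12\bigl\langle|V|,P^{-1}|V|\bigr\rangle
=\frac1{4\pi^2}\iint\frac{|V(x)|\,|V(y)|}{|x-y|^2}\,dx\,dy .
\end{equation}
The nonzero smooth extremals are the conformal images of the fields $X/|X|^4$, where $X$ is a Killing field without zeros. Every vector field satisfies
\begin{equation}\label{eq:all}
|H(V)|\le\tfrac23\bigl\langle|V|,(P+\tfrac13)^{-1}|V|\bigr\rangle .
\end{equation}
\end{thm}

The proof rests on three lemmas.

\subsection{Extending fields to $\R^4$}

Let $J_1,J_2,J_3$ be left multiplication by the quaternions $i,j,k$. The Hopf fields $e_i(x)=J_ix$ form a positive orthonormal frame on $S^3$, with $\curl e_i=2e_i$. We write $U=\sum u_ie_i$ and $u=(u_1,u_2,u_3)$, and we let $D$ denote the gradient in $\R^4$.

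The next lemma is known. Its last assertion is the refined Kato inequality for self-dual harmonic two-forms \cite{S}.

\begin{lemma}\label{lem:kato}
Let $U$ be a finite sum of eigenfields in $K_+$, and extend $u$ harmonically to $\B$. Then
\begin{equation}\label{eq:fueter}
\sum_iJ_iDu_i=0\ \text{ in }\B,\qquad
U\cdot\curl U=u\cdot\partial_ru+2|u|^2\ \text{ on }S^3 .
\end{equation}
Any solution of the first equation satisfies $|Du|^2\ge\frac32\bigl|D|u|\bigr|^2$ almost everywhere.
\end{lemma}

\begin{proof}
On $S^3$ we have $\nabla\cdot U=\sum e_i(u_i)$ and $\curl U=2U+\sum\nabla u_i\times e_i$. For any extension of $u$, we also have $Du_i=(\partial_ru_i)x+\sum_je_j(u_i)J_jx$. The quaternion relations then give
\[
\sum_iJ_iDu_i=\sum_i(\partial_ru_i)e_i-(\nabla\cdot U)\,x-(\curl U-2U)\quad\text{on }S^3 .
\]

Suppose $\curl U=\mu U$ with $\mu>0$, and extend $u$ homogeneously with degree $\mu-2$. The right side vanishes, so $\sum J_iDu_i=0$ on $\R^4\setminus\{0\}$. Apply $J_l$ and take the divergence. Since $J_lJ_i$ is skew for $i\ne l$, we find that $u_l$ is harmonic. A homogeneous harmonic function on $\R^4\setminus\{0\}$ of degree greater than $-2$ is a polynomial. So this extension is the harmonic one, and it satisfies $\curl U=2U+\sum(\partial_ru_i)e_i$. By linearity, \eqref{eq:fueter} follows.

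At a point where $u\neq0$, apply one constant rotation to both triples $(u_i)$ and $(J_i)$ so that $u=(|u|,0,0)$ there. Then $D|u|=Du_1$, and the equation gives $|Du_1|\le|Du_2|+|Du_3|$. Hence $|Du_2|^2+|Du_3|^2\ge\frac12|Du_1|^2$. On the zero set of $u$, we have $D|u|=0$ almost everywhere.
\end{proof}

\subsection{Two lemmas with a weight}

In this subsection, $\Phi\in C^1(\overline\B)$ is positive on $\overline\B$ and harmonic in $\B$. We write $H^1$ for the Sobolev space.

\begin{lemma}\label{lem:weight}
Let $U\in K_+\cap H^1$, let $u$ be extended harmonically, and put $W=U/\Phi$. Then
\[
\langle W,\curl W\rangle\ge2\int_{S^3}\frac{P\Phi}{\Phi}\,|W|^2
+\frac32\int_{\B}\Phi^2\Bigl|D\frac{|u|}{\Phi^2}\Bigr|^2 .
\]
\end{lemma}

\begin{proof}
First let $U$ be a finite sum of eigenfields. Since $W\cdot\curl W=\Phi^{-2}\,U\cdot\curl U$, equation \eqref{eq:fueter} shows that $W\cdot\curl W-2\Phi^{-1}(P\Phi)|W|^2$ is the outward normal component of
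\[
Y=\Phi^{-2}\sum_iu_iDu_i-2\Phi^{-3}|u|^2D\Phi .
\]
Its integral over $S^3$ therefore equals the integral over $\B$ of
\[
\operatorname{div}Y=\Phi^{-2}|Du|^2-6\Phi^{-3}\sum_iu_iDu_i\cdot D\Phi+6\Phi^{-4}|u|^2|D\Phi|^2 .
\]

For general $U$, the eigenfield expansion converges in $H^1(S^3)$, and the extensions converge in $H^1(\B)$. So this integral identity and the equation $\sum J_iDu_i=0$ persist. Finally, $\sum u_iDu_i=|u|D|u|$, and Lemma~\ref{lem:kato} gives
\[
\operatorname{div}Y\ge\frac32\Phi^{-2}\Bigl|D|u|-\frac{2|u|}{\Phi}D\Phi\Bigr|^2
=\frac32\Phi^2\Bigl|D\frac{|u|}{\Phi^2}\Bigr|^2 .\qedhere
\]
\end{proof}

The second lemma lets us prescribe the $K_+$ component of $W$.

\begin{lemma}\label{lem:toeplitz}
For each smooth $A\in K_+$, there is $U\in K_+\cap H^1$ with $\Pi(U/\Phi)=A$.
\end{lemma}

\begin{proof}
The operator $\mathcal T_\Phi U=\Pi(U/\Phi)$ on $K_+$ is bounded and self-adjoint, and $\mathcal T_\Phi\ge1/\max\Phi$. So it is invertible; put $U=\mathcal T_\Phi^{-1}A$.

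For $\gamma\in SO(4)$ we have $\gamma_*U=\mathcal T_{\Phi\circ\gamma^{-1}}^{-1}\gamma_*A$. Because $\Phi$ is $C^1$, the operator $\mathcal T_{\Phi\circ\gamma^{-1}}$ is a $C^1$ function of $\gamma$ in the operator norm, and so is its inverse. Hence $\gamma\mapsto\gamma_*U$ is a $C^1$ map into $L^2$. The Lie derivatives of $U$ along all Killing fields thus lie in $L^2$, which means $U\in H^1$.
\end{proof}

\subsection{Proving the inequalities}

By density we may assume that $V$ is smooth and nonzero. By reflection it suffices to bound $H(V)$ from above.

\begin{proof}[Proof of \eqref{eq:sharp}]
For $x\in\overline\B$, let
\begin{equation}\label{eq:Phi}
\Phi(x)=\frac1{2\pi^2}\int_{S^3}\frac{|V(y)|}{|x-y|^2}\,dy .
\end{equation}
This single-layer potential has Lipschitz density, so it lies in $C^1(\overline\B)$. It is positive and harmonic, and $P\Phi=|V|$.

By Lemma~\ref{lem:toeplitz}, choose $W=U/\Phi$ with $\Pi W=\Pi BS(V)$. The field $Z=V-\curl W$ is divergence-free and $\Pi Z=0$, so $Z\in K_-$. Now $BS(\curl W)$ differs from $W$ by a gradient, and both $V$ and $\curl W$ are orthogonal to gradients. Therefore
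\[
0\ge H(Z)=H(V)-2\langle V,W\rangle+\langle W,\curl W\rangle .
\]
Applying Lemma~\ref{lem:weight}, we obtain
\[
H(V)\le\int_{S^3}|V|\Bigl(2|W|-\frac{2|W|^2}{\Phi}\Bigr)\le\frac12\int_{S^3}|V|\,\Phi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:all}]
Put $U=\Pi BS(V)$. By density we may take $U$ to be a finite sum of eigenfields. Lemma~\ref{lem:kato} and Dirichlet's principle give
\begin{align*}
\langle U,\curl U\rangle&=\int_\B|Du|^2+2\|U\|^2\\
&\ge\tfrac32\bigl\langle|U|,(P-1)|U|\bigr\rangle+2\|U\|^2
=\tfrac32\bigl\langle|U|,(P+\tfrac13)|U|\bigr\rangle .
\end{align*}
Also $H(V)\le H(\Pi V)=\langle V,U\rangle=\langle U,\curl U\rangle$. Hence
\[
H(V)\le2\bigl\langle|V|,|U|\bigr\rangle-\tfrac32\bigl\langle|U|,(P+\tfrac13)|U|\bigr\rangle ,
\]
and completing the square yields \eqref{eq:all}.
\end{proof}

\subsection{The case of equality}

Let $\gamma$ be a M\"obius transformation of $\overline\B$ with stretch factor $j$. It multiplies the measure $|V|\,dy$ by $j$, and $|\gamma x-\gamma y|^2=j(x)j(y)|x-y|^2$. So both sides of \eqref{eq:sharp} are conformally invariant. For the same reason, $\gamma$ carries the metric $\Phi^2|dx|^2$ defined by \eqref{eq:Phi} to the corresponding metric of the transformed field.

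\begin{proof}[The listed fields are extremal]
Write points of $S^3$ as $(\cos\sigma\,e^{i\theta},\sin\sigma\,e^{i\varphi})$, so that $e_1=\partial_\theta+\partial_\varphi$. Up to isometry, $X=p\,\partial_\theta+q\,\partial_\varphi$ with $0<p\le q$. A direct computation gives
\[
\curl\frac{X}{|X|^2}=2pq\,\frac X{|X|^4}.
\]
So $V=X/|X|^4$ has helicity $\frac1{2pq}\int|X|^{-4}$, and it suffices to show that $P(|X|^{-1})=pq\,|X|^{-3}$.

This is clear if $p=q$. Otherwise, scale $X$ so that $p=\rho^2-1$ and $q=\rho^2+1$ with $\rho>1$. The average of $|x-y|^{-2}$ over the circle $C_\rho=\{(\rho e^{i\theta},0)\}$ is
\[
\Phi_\rho(x)=\bigl((|x|^2+\rho^2)^2-4\rho^2(x_1^2+x_2^2)\bigr)^{-1/2}.
\]
This function is harmonic in $\B$. On $S^3$ it equals $|X|^{-1}$, and there $\partial_r\Phi_\rho+\Phi_\rho=(\rho^4-1)\Phi_\rho^3$, as required.
\end{proof}

\begin{proof}[There are no other smooth extremals]
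Let $V$ be a smooth extremal; after a reflection, $H(V)>0$. Equality in the proof of \eqref{eq:sharp} forces $Z=0$, so $V=\curl(U/\Phi)$. It also forces $|u|/\Phi^2$ to be constant, and this constant is not zero.

Let $\omega=\sum u_i\langle J_i\,\cdot\,,\cdot\,\rangle$. This two-form is self-dual, and \eqref{eq:fueter} says that it is coclosed, hence closed. It is therefore harmonic for the metric $g=\Phi^2|dx|^2$, in which it has constant length. This metric is conformally flat, and it is scalar-flat because $\Phi$ is harmonic. The Weitzenb\"ock formula for self-dual forms then has no curvature term, so $\omega$ is parallel and $g$ is K\"ahler.

By Tanno \cite{T}, a conformally flat K\"ahler four-manifold is either flat or locally a product of surfaces of constant curvatures $c$ and $-c$. Up to scale, these models are the standard conformal metrics on $\R^4\cup\{\infty\}$ minus a point and minus a circle. By Liouville's theorem and analyticity, $g$ is the restriction of such a metric to $\B$. The point or circle misses $\overline\B$, since $\Phi$ is bounded.

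The exterior of $\overline\B$ is a model of hyperbolic four-space. So an orientation-preserving M\"obius transformation of $\B$ moves the point to $\infty$, or the circle to some $C_\rho$. Replace $V$ by its image.

In the first case $\Phi$ and $u$ are constant, so $V$ is a multiple of a Hopf field. In the second case $\Phi$ is a multiple of $\Phi_\rho$, and the parallel self-dual forms of the product metric form a line. Thus $\rho$ determines $V=\curl(U/\Phi)$ up to a factor, and $V$ is a multiple of the extremal found above. This completes the proof of Theorem~\ref{thm:sharp}.
\end{proof}

\section{Bounds for Biot-Savart on subdomains of $S^3$}\label{sec:volume}

\subsection{The volume bounds}

Let $\nu_a(R)$ be the largest eigenvalue of $(P+a)^{-1}$ compressed to $L^2(B(R))$. Equivalently,
\begin{equation}\label{eq:nu}
\nu_a(R)=\sup_w\frac{\int_{B(R)}w^2}{\langle w,(P+a)w\rangle},
\end{equation}
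where $w$ ranges over functions on $S^3$. Then $M=\frac23\nu_{1/3}$ and $M_K=\frac12\nu_0$. Since $P\ge1$, we have $M_K\le M\le\frac12$.

\begin{thm}\label{thm:volume}
Every vector field on $\Omega$ satisfies $\|BS(V)\|\le M(R)\|V\|$ and $|H(V)|\le M(R)\|V\|^2$. Every fluid knot satisfies $|H(V)|\le M_K(R)\|V\|^2$. Moreover,
\[
M(R)\le\min\Bigl\{\frac{2R}{6+R},\frac12\Bigr\},\qquad
M_K(R)\le\min\Bigl\{\frac R4,\frac{t^{1/3}}2\Bigr\},
\]
and the last inequality is strict for $R<\pi$.
\end{thm}

We need one estimate in one variable. The eigenvalue in question, about $1/2.006$, is known from the theory of sloshing \cite{HTW}. We verify the bound by Temple's method.

\begin{lemma}\label{lem:log}
The operator $\mathcal L$ on $L^2(0,1)$ with kernel $\frac1\pi\log\frac{r+s}{|r-s|}$ satisfies $\langle w,\mathcal Lw\rangle\le0.499\,\|w\|^2$.
\end{lemma}

\begin{proof}
Let $\ell(r)=\log\frac{1+r}{1-r}$. We use the integrals
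\[
m_n=\int_0^1r^{2n-1}\ell=\frac1n\sum_{j=1}^n\frac1{2j-1},\qquad
\int_0^1r^{2n}\ell^2=\frac{\pi^2/3+4(m_1+\dots+m_n)}{2n+1}.
\]
By homogeneity of the kernel, the squared Hilbert-Schmidt norm of $\mathcal L$ is $\pi^{-2}\int_0^1\ell^2=\frac13$. For $v=5r-3r^3$, integration by parts gives
\[
\pi\mathcal Lv=\tfrac92r-\tfrac32r^3+\tfrac14(7-10r^2+3r^4)\,\ell .
\]
With $v_0=v/\|v\|$, where $\|v\|^2=76/21$, it follows that
\[
\eta=\langle v_0,\mathcal Lv_0\rangle=\frac{119}{76\pi}=0.49840\ldots,\qquad
\|\mathcal Lv_0\|^2=\frac2{15}+\frac{259}{228\pi^2}.
\]
So $\delta=\|\mathcal Lv_0-\eta v_0\|$ satisfies $\delta^2<3\cdot10^{-5}$. The compression of $\mathcal L$ to $v_0^\perp$ has norm at most $(\frac13-\eta^2)^{1/2}<0.3$. For $w=cv_0+w_1$ with $w_1\perp v_0$, we conclude that
\[
\langle w,\mathcal Lw\rangle\le\eta c^2+2\delta|c|\|w_1\|+0.3\|w_1\|^2
\le(\eta+10\delta^2)c^2+0.4\|w_1\|^2 .\qedhere
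\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
The symmetric decreasing rearrangement of $|V|$ is supported in $B(R)$ and has norm $\|V\|$. So Theorem~\ref{thm:sharp} and the Baernstein-Taylor inequality give both helicity bounds. The bound on $BS$ follows by self-adjointness.

Rearrangement also shows that the eigenvalue $\nu_0(R)$ has a radial eigenfunction $g\ge0$. Integrating the kernel of $P^{-1}$ over concentric spheres gives
\[
\sin r\,(P^{-1}g)(r)=\frac1\pi\int_0^R\log\frac{\sin\frac{r+s}2}{\sin\frac{|r-s|}2}\;g(s)\sin s\,ds .
\]
Since $(\sin y)/y$ decreases on $(0,\pi)$, the logarithm is at most $\log\frac{r+s}{|r-s|}$. Lemma~\ref{lem:log}, rescaled to $(0,R)$ and applied to $g(r)\sin r$, now yields
\begin{equation}\label{eq:half}
\nu_0(R)<R/2 .
\end{equation}
Thus $M_K<R/4$. By \eqref{eq:nu} we have $1/\nu_{1/3}\ge1/\nu_0+\frac13$, so $M<2R/(6+R)$.

Finally, \eqref{eq:HLS} and H\"older's inequality give $\nu_0\le t^{1/3}$. This is strict for $R<\pi$, because $g$ vanishes outside $B(R)$.
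\end{proof}

\subsection{Euclidean subdomains}

\begin{corollary}
Let $\Omega\subset\R^3$ be a bounded domain of volume $\frac43\pi R^3$. Then $\|BS(V)\|\le\frac R3\|V\|$ for every vector field, and $|H(V)|\le\frac R4\|V\|^2$ for every fluid knot.
\end{corollary}

\begin{proof}
Dilate $\Omega$ by $\varepsilon$, map it into $S^3$ by inverse stereographic projection, and transport the flux form of $V$. Fluid knots remain fluid knots. After rescaling, the metric and the Biot-Savart kernel of $S^3$ (see \cite{P}) converge to the Euclidean ones as $\varepsilon\to0$, and the kernels are dominated by $C|x-y|^{-2}$. Hence the scale-invariant ratio $H(V)/(R\|V\|^2)$ converges to its Euclidean value. Now apply Theorem~\ref{thm:volume} and self-adjointness.
\end{proof}

\section{Examples}\label{sec:examples}

Three families of fields give lower bounds for $\Lambda$ and $\Lambda_K$.

\begin{example}\label{ex:torus}
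Parsley \cite[Section 5]{P} computed that a unit Hopf field, restricted to a round tube of volume $2\pi^2t$ about one of its orbits, is a fluid knot with $|H|=\pi^2t^2$. Hence $\Lambda\ge\Lambda_K\ge t/2$.
\hfill$\Diamond$
\end{example}

The other two families live on $B(R)$, with $R<\pi$. In geodesic polar coordinates $(r,\vartheta,\phi)$, put
\[
T[\psi]=\frac{\psi(r)}{\sin r}\sin\vartheta\,\hat\phi,\qquad
L\psi=-\psi''+\frac{2\psi}{\sin^2r},\qquad
Q(\psi)=\int_0^R\Bigl(\psi'^2+\frac{2\psi^2}{\sin^2r}\Bigr).
\]
Then
\[
\curl T[\psi]=\frac{2\psi}{\sin^2r}\cos\vartheta\,\hat r-\frac{\psi'}{\sin r}\sin\vartheta\,\hat\vartheta,
\qquad\curl\curl T[\psi]=T[L\psi].
\]
The energies of $T[\psi]$ and $\curl T[\psi]$ on $B(R)$ are $\frac{8\pi}3\int_0^R\psi^2$ and $\frac{8\pi}3Q(\psi)$. The functions
\[
c_\mu=\sin(\mu r)\cot r-\mu\cos(\mu r),\qquad h=1-r\cot r
\]
are $O(r^2)$ at $0$ and satisfy $Lc_\mu=\mu^2c_\mu$ and $Lh=0$.

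\begin{example}\label{ex:knot}
Let $\xi(R)\in(\pi,2\pi)$ solve $\xi\cot\xi=R\cot R$. It increases with $R$. For $\mu=\xi(R)/R$ we have $c_\mu(R)=0$. So $V=\curl T[c_\mu]+\mu T[c_\mu]$ is a fluid knot on $B(R)$, with $\curl V=\mu V$. On the ball, $BS(V)-V/\mu$ is curl-free, hence a gradient, hence orthogonal to $V$. Therefore $\Lambda_K(R)\ge R/\xi(R)$.
\hfill$\Diamond$
\end{example}

\begin{example}\label{ex:all}
Put
\[
k=\frac{h'(\pi-R)}{h(\pi-R)},\qquad l=\frac{h'(R)}{h(R)},\qquad\beta=2k+\frac{k^2}l .
\]
Let $c$ minimize $\bigl(Q(c)+\beta c(R)^2\bigr)/\int_0^Rc^2$, with minimum $\mu^2$. Then $Lc=\mu^2c$ and $c'(R)=-\beta c(R)$.

The function $\psi=c+\frac{k\,c(R)}{l\,h(R)}h$ satisfies $\psi'(R)=-k\psi(R)$. So a multiple of $h(\pi-r)$ continues it to a $C^1$ function on $[0,\pi]$. It follows that $V=\mu^2T[c]$ on $B(R)$ has $BS(V)=\curl T[\psi]$. Integrating by parts,
\[
Q(\psi)=\mu^2\int_0^Rc^2+\Bigl(-\beta+2k+\frac{k^2}l\Bigr)c(R)^2=\mu^2\int_0^Rc^2 .
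\]
Thus $\|BS(V)\|=\|V\|/\mu$ on $B(R)$, and $\Lambda(R)\ge1/\mu$.
\hfill$\Diamond$
\end{example}

\begin{thm}\label{thm:near}
For all $R\in(0,\pi]$, we have $\Lambda\le M\le\frac65\Lambda$ and $\Lambda_K\le M_K\le\frac65\Lambda_K$. As $t\to1$, each of these four functions equals $\frac t2+O((1-t)^{4/3})$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:volume} gives $\Lambda\le M$ and $\Lambda_K\le M_K$. In the lower bounds, a field on one ball may also be used on any larger ball.

\smallskip
\noindent\emph{Fluid knots.} Evaluating $y\cot y$ shows that $\xi(1.8)<4.8$, $\xi(1.9)<4.85$ and $\xi(2.1)<5$. For $R\le1.8$, Example~\ref{ex:knot} then gives $\frac65\Lambda_K\ge R/4$. On the intervals $[1.8,1.9]$, $[1.9,2.1]$ and $[2.1,\pi]$, it gives $\frac65\Lambda_K\ge0.45$, $0.47$ and $0.5$, respectively. On those intervals $\frac12t^{1/3}$ is at most $0.445$, $0.466$ and $0.5$.

\smallskip
\noindent\emph{General fields.} We use Example~\ref{ex:all}, with $\kappa=Rk$. The Taylor series of $h$ begins at $r^2$ and has nonnegative coefficients, so $l\ge2/R$. Hence $R\beta\le b(R)$, where $b=2\kappa+\frac12\kappa^2$. After rescaling, $\mu R\le\zeta(R)$, where
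\[
\zeta(R)^2=\min_c\frac{\int_0^1\bigl(c'^2+2R^2\csc^2(Rs)\,c^2\bigr)\,ds+b(R)\,c(1)^2}{\int_0^1c^2\,ds}.
\]

We claim that $\zeta$ increases. The equation $Lh=0$ gives $R\kappa'=\kappa+\kappa^2-2R^2\csc^2R$. Since $R\csc R$ increases, if $\kappa'\le0$ at some point, then $\kappa'<0$ from there on. That is impossible, because $\kappa\to\infty$ as $R\to\pi$. So $b$ increases with $R$. So does $R\csc(Rs)$, which proves the claim.

Testing with $c_{z/R}(Rs)$ shows that $\zeta(R)\le z$ whenever $b(R)\le F(R,z)$, where
\[
F(R,z)=-\frac{R\,c_{z/R}'(R)}{c_{z/R}(R)}=R\cot R+\frac{z^2-R^2}{z\cot z-R\cot R}.
\]
Put $R_0=0$ and $z_j=\frac35(6+R_{j-1})$. Evaluating these elementary functions gives
\[
\begin{array}{c|cccccc}
R_j&0.4&0.9&1.4&1.7&1.9&2\\
z_j&3.6&3.84&4.14&4.44&4.62&4.74\\\hline
b(R_j)<&2.79&3.92&6.48&9.5&12.9&15.3\\
F(R_j,z_j)>&2.96&4.32&6.49&11.2&15.8&22.6
\end{array}
\]
For $R_{j-1}<R\le R_j$ we thus have $\zeta(R)\le z_j\le\frac35(6+R)$. Therefore $\frac65\Lambda\ge2R/(6+R)$ for $R\le2$. The field on $B(2)$ then gives $\frac65\Lambda\ge\frac12$ for $R\ge2$.

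\smallskip
\noindent\emph{Large volume.} Normalize the measure of $S^3$ to have mass one, and let $E$ be the complement of $B(R)$. The operator $\mathcal A=\frac34(P+\frac13)$ fixes the constants and is at least $\frac74$ on their orthogonal complement. Write $w=c+w_0$, where $c$ is constant and $w_0$ has mean zero, and put $d=\langle w_0,\mathcal Aw_0\rangle$.

Since $E$ is a ball of radius $\pi-R$ and $\mathcal A^{-1}\le\frac43P^{-1}$, inequality \eqref{eq:half} gives
\[
\Bigl(\int_Ew_0\Bigr)^2\le d\,\langle1_E,\mathcal A^{-1}1_E\rangle\le\tfrac23(\pi-R)(1-t)\,d .
\]
Consequently,
\[
\int_{B(R)}w^2\le tc^2+2\Bigl|c\int_Ew_0\Bigr|+\tfrac47d
\le\bigl(t+\tfrac73(\pi-R)(1-t)\bigr)c^2+\tfrac67d .
\]
By \eqref{eq:nu}, $2M$ is the supremum of the left side divided by $c^2+d$. For $t\ge\frac67$, this and Example~\ref{ex:torus} show that all four functions lie between
\[
\frac t2\qquad\text{and}\qquad\frac t2+\frac76(\pi-R)(1-t).
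\]
Since $\pi-R=O((1-t)^{1/3})$, the theorem follows.
\end{proof}

\begin{thebibliography}{CDGT}\small

\bibitem[BT]{BT} A. Baernstein II and B. A. Taylor, \emph{Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space}, Duke Math. J. 43 (1976), 245--268.

\bibitem[CDG]{CDG} J. Cantarella, D. DeTurck and H. Gluck, \emph{Upper bounds for the writhing of knots and the helicity of vector fields}, in Knots, Braids, and Mapping Class Groups, AMS/IP Stud. Adv. Math. 24, 2001.

\bibitem[CDGT]{CDGT} J. Cantarella, D. DeTurck, H. Gluck and M. Teytel, \emph{Isoperimetric problems for the helicity of vector fields and the Biot-Savart and curl operators}, J. Math. Phys. 41 (2000), 5615--5641.

\bibitem[DG]{DG} D. DeTurck and H. Gluck, \emph{Linking, twisting, writhing, and helicity on the 3-sphere and in hyperbolic 3-space}, J. Differential Geom. 94 (2013), 87--128.

\bibitem[EP]{EP} A. Enciso and D. Peralta-Salas, \emph{Non-existence of axisymmetric optimal domains with smooth boundary for the first curl eigenvalue}, arXiv:2007.05406.

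\bibitem[FH]{FH} M. H. Freedman and Z.-X. He, \emph{Divergence-free fields: energy and asymptotic crossing number}, Ann. of Math. 134 (1991), 189--229.

\bibitem[G]{G} W. Gerner, \emph{Non-optimal domains for the helicity maximisation problem}, arXiv:2510.20533.

\bibitem[HMZ]{HMZ} O. Hijazi, S. Montiel and X. Zhang, \emph{Conformal lower bounds for the Dirac operator of embedded hypersurfaces}, Asian J. Math. 6 (2002), 23--36.

\bibitem[HTW]{HTW} P. Henrici, B. A. Troesch and L. Wuytack, \emph{Sloshing frequencies for a half-space with circular or strip-like aperture}, Z. Angew. Math. Phys. 21 (1970), 285--318.

\bibitem[L]{L} E. H. Lieb, \emph{Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.

\bibitem[P]{P} J. Parsley, \emph{The Biot-Savart operator and electrodynamics on subdomains of the three-sphere}, arXiv:0904.3524.

\bibitem[RS]{RS} S. Raulot and A. Savo, \emph{A Reilly formula and eigenvalue estimates for differential forms}, arXiv:1003.0817.

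\bibitem[S]{S} W. Seaman, \emph{Harmonic two-forms in four dimensions}, Proc. Amer. Math. Soc. 112 (1991), 545--548.

\bibitem[T]{T} S. Tanno, \emph{4-dimensional conformally flat K\"ahler manifolds}, T\^ohoku Math. J. 24 (1972), 501--504.

\bibitem[WZ]{WZ} G. Wang and M. Zhang, \emph{The sharp curl-Sobolev inequality}, arXiv:2607.23827.

\end{thebibliography}

\end{document}
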